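\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\bG}{\mathbf G}
\newcommand{\one}{\mathbf 1}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Scaling limit of loop soup clusters]{A Short Proof of the Scaling Limit of Critical Loop Soup Clusters in Three, Four, and Five Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai and Ding recently showed that for $d\in\{3,4,5\}$ the rescaled clusters of the critical loop soup on the metric graph of $\Z^d$ converge. The limit is a conformally invariant gluing of a Brownian loop soup, and the loops do not determine the gluing.

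We give a short proof of this theorem. When at most two large clusters come to a small ball, the law of their connections can be read from the signs of the free field outside the ball. Changing the lattice inside the ball then amounts to comparing two Gaussian vectors. The arm estimates that we need are derived from Dynkin's isomorphism, and no earlier result on critical exponents is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textit{loop soup} is a Poisson process of closed trajectories of a Markov process. Lawler and Werner \cite{LW} introduced it for planar Brownian motion, and versions for random walks followed in \cite{LT,LJ}. If the process has transition density $q_t$ with respect to a measure $\mathrm m$, and bridges $\PP^t_{x,y}$, its loop measure is
\[
\mu=\int \mathrm m(\mathrm dx)\int_0^\infty t^{-1}q_t(x,x)\,\PP^t_{x,x}\,\mathrm dt .
\]
Every soup in this paper has intensity $\frac12\mu$. Two loops lie in the same \textit{cluster} if a finite chain of intersecting loops joins them, and a cluster is identified with the union of its ranges. Two examples concern us.
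\begin{itemize}
\item Brownian motion in $\R^d$ gives the Brownian loop soup $\cL^{\rm B}$, with collection of clusters $\mathfrak C^{\rm B}$.
\item The metric graph of $\Z^d$ is obtained by turning each edge into a segment. Brownian motion on it gives a soup whose collection of clusters we denote by $\mathfrak C$.
\end{itemize}

Lupu \cite{Lu} identified $\mathfrak C$ with the sign clusters of the Gaussian free field (GFF) on the metric graph. Werner \cite{W1} conjectured that these clusters have a scaling limit when $3\le d\le5$. The one-arm probability in these dimensions was determined in \cite{CD1}, independently in \cite{DPR1} for $d=3$, and again by an entropy method in \cite{Gao}. Quasi-multiplicativity, two-arm probabilities and pivotal edges were treated in \cite{CD2,CD3,CD4}. On this basis Cai and Ding \cite{CD} proved the conjecture. Drewitz, Pr\'evost and Rodriguez \cite{DPR2} studied subsequential limits, showing in particular that each limiting cluster is the closure of the union of its loops.

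\subsection{Main result}
Our purpose is to give a simpler proof of the main theorem of \cite{CD}. We keep the notation of that paper.
\begin{itemize}
\item[$\blacktriangleright$] (Distance) For two finite collections of subsets of $\R^d$, $\mathrm d^*_{\rm H}$ is the minimum, over bijections between them, of the largest Hausdorff distance between matched sets. It is infinite if there is no bijection.
\item[$\blacktriangleright$] (Restriction) $\mathcal A_D^{>\epsilon}$ consists of the members of $\mathcal A$ that lie in $D$ and have $\ell^\infty$-diameter above $\epsilon$.
\item[$\blacktriangleright$] (Gluing) If $\sim$ is an equivalence relation on $\mathcal A$, the members of $\mathcal A_\sim$ are the unions of its classes. A map acts on $(\mathcal A,\sim)$ by transporting both the sets and the relation.
\item[$\blacktriangleright$] (Domains) $\mathfrak D$ is the class of bounded open sets which, near each boundary point and in suitable orthonormal coordinates, are the region under a continuous graph.
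\end{itemize}
A conformal map is a composition of translations, dilations, rotations and inversions.

\begin{theorem}[{\cite[Theorem 1.1]{CD}}]\label{thm}
Let $d\in\{3,4,5\}$. One can couple $\cL^{\rm B}$ with an equivalence relation $\sim_{\rm g}$ on $\mathfrak C^{\rm B}$ having the following properties.
\begin{itemize}
\item (Scaling limit) For all $D\in\mathfrak D$ and $\epsilon>0$, $(\delta\cdot\mathfrak C)_D^{>\epsilon}$ converges in law for $\mathrm d^*_{\rm H}$ to $(\mathfrak C^{\rm B}_{\sim_{\rm g}})_D^{>\epsilon}$ as $\delta\downarrow0$.
\item (Conformal invariance) Every conformal map preserves the law of $(\mathfrak C^{\rm B},\sim_{\rm g})$.
\item (Extra randomness) $\sim_{\rm g}$ is not a measurable function of $\cL^{\rm B}$.
\end{itemize}
\end{theorem}

The proof uses the isomorphisms of Lupu and Dynkin, together with classical facts on random walks, Gaussian vectors and Poisson processes. It uses no result of \cite{CD1,CD2,CD3,CD4,CD,DPR1,DPR2,Gao}. We do not revisit the further theorems of \cite{CD}, on dimensions and on the asymptotics of connecting probabilities.

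\subsection{Discussions}\

\textbf{What is borrowed.} Replacing one lattice by another patch by patch is Kozma's method \cite{Koz}. Cai and Ding brought it to this model and saw that the relevant fact is that the three-arm exponent exceeds $d$. We also take from \cite{CD} the Doob transform for the inversion, the averaging over translations near $\partial D$, and the derivation of extra randomness from pivotal loops. The thickening of a cluster along an inserted path appears in \cite{CD}, through Werner's switching identity \cite{W2}; Gao \cite{Gao} uses Dynkin's isomorphism in a similar role. Our two-arm bound is a rigorous form of the capacity heuristic in \cite[Section 2]{CD3}.

\textbf{What is different.} The proof in \cite{CD} follows the large loops through the interpolation. It needs a massive decomposition of the soup, couplings of crossing loops, Voronoi networks, and sharp arm estimates on them, with several of these steps placed in two companion papers. We interpolate the free field alone, using the identity \eqref{eq:sign} below, and recover the loops afterwards. The arm estimates are proved from scratch, with small losses in the exponents and on average over the location.

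The identity \eqref{eq:sign} has two relatives. Lupu and Werner \cite{LuW} showed that the connection between two boundary sets is unaffected by electrically equivalent rewiring. Steif and Tykesson \cite{ST} studied to what extent a random partition is determined by a random colouring of its blocks.

\medskip
\textbf{Convention for constants.} The letters $c,C$ denote positive constants whose values vary, and $\lesssim$, $\gtrsim$, $\asymp$ denote inequalities up to such constants. They may depend on $d$ and on the objects declared to be fixed, but never on the mesh $\delta$ or the scale $r$. We write $B(x,r)$ for an open Euclidean ball, $B(r)=B(0,r)$, and $B(A,r)$ for the open $r$-neighbourhood of a set $A$.

\section{Proof outline}

\subsection{Scaling limit}
We compare two lattices of mesh about $\delta$ by exchanging one for the other in cubes of side about $r=\delta^\beta$, one cube at a time.

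\textbf{Part I: One cube.} Cut out a small ball around the cube. Let $\pi$ be the partition, according to the clusters containing them, of the large pieces that reach the ball. Let $\pi_\sigma$ be their partition according to the sign of the field, and $\pi_0$ the partition that puts them all together. Distinct clusters have independent fair signs. Hence, if $\pi$ has at most two blocks, every function $F$ satisfies
\begin{equation}\label{eq:sign}
F(\pi)=\EE\big[\,2F(\pi_\sigma)-F(\pi_0)\ \big|\ |\phi|\,\big].
\end{equation}
The variable being averaged depends only on the field outside the ball. Its law barely changes with the cube, because the Green's function barely changes. The remaining error is the probability of three large clusters.

\textbf{Part II: Three clusters.} We show that large clusters are thick, in mass and in capacity. Given one of them, the chance that another comes to a given ball is then controlled by the Green's function of its complement. A walk spends little time near a thick set before hitting it, and rarely escapes from its vicinity. These facts bound the \textit{sum} of the three-arm probabilities over all cubes by a power of $r$. Such a bound is enough if the cubes are exchanged in random order.

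\textbf{Part III: The loops.} By the Mecke formula, the connections among $n$ loops of the soup are those among $n$ independent loops added to it. An independent loop that comes close to a thick cluster hits it. The law of the gluing is therefore an explicit function of the limiting law of the clusters.

\subsection{Conformal invariance}
The same comparison applies to the lattice and its image under inversion. The formula from Part III passes the invariance on to the gluing.

\subsection{Extra randomness}
Two large clusters touch at about $\delta^{1-d/2}$ places, and a microscopic loop added at any of them joins the clusters. Two second moment bounds show that this operation has bounded cost. Both reduce to a bound on the effective conductance between two clusters.

\medskip
\textbf{Organization of this paper.} Section \ref{sec:prelim} collects the tools and constructs the interpolation. Section \ref{sec:arms} proves the arm estimates, and Section \ref{sec:compare} the comparison. The three parts of Theorem \ref{thm} are proved in Sections \ref{sec:limit}, \ref{sec:conf} and \ref{sec:extra}.

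\section{Preliminaries}\label{sec:prelim}

\subsection{Regular networks}
A \textit{network} is a connected, locally finite graph with conductances $c_{xy}$, together with a continuous map from its metric graph to $\R^d$. Connectivity refers to the metric graph, in which the edge $\{x,y\}$ has length $1/(2c_{xy})$. Balls, distances and diameters refer to the image. Put
\[
Lu(x)=\sum_yc_{xy}\big(u(x)-u(y)\big),\quad
\cE(u,v)=\sum_{\{x,y\}}c_{xy}\big(u(x)-u(y)\big)\big(v(x)-v(y)\big),
\]
and $\cE(u)=\cE(u,u)$. Let $G$ be the Green's function, with $LG(\cdot,y)=\one_y$, and let $G_K$ be its version killed on a closed subset $K$ of the metric graph. We extend both bilinearly to measures. As an argument of $G$ or $G_K$, a set stands for the measure giving mass $\delta^d$ to each of its vertices. The capacity $\capa(A)$ is the largest mass of a measure $\nu$ on the vertices of $A$ with $G\nu\le1$.

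Fix $\Lambda$. A network is \textit{regular at mesh $\delta$} if:
\begin{itemize}
\item its edges have diameter at most $\Lambda\delta$ and conductance in $[\Lambda^{-1}\delta^{d-2},\Lambda\delta^{d-2}]$;
\item each ball of radius $\Lambda\delta$ contains a vertex, and each ball of radius $\delta$ contains at most $\Lambda$ vertices;
\item any vertices $x,y$ are joined by a path of at most $\Lambda(1+|x-y|/\delta)$ edges.
\end{itemize}
This class is stable under dilation by $\lambda$, with conductances multiplied by $\lambda^{d-2}$. A regular network is roughly isometric to $\Z^d$. It therefore satisfies Gaussian heat kernel bounds and the Harnack inequality, with constants depending only on $d$ and $\Lambda$ \cite{CS,Del}. In particular, for some $\alpha\in(0,1)$ and all vertices $x,y,z$,
\begin{gather}
G(x,y)\asymp(|x-y|+\delta)^{2-d},\label{eq:G}\\
|G(x,z)-G(y,z)|\lesssim(|x-y|+\delta)^\alpha\big(|x-z|\wedge|y-z|+\delta\big)^{2-d-\alpha}.\label{eq:holder}
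\end{gather}
Let $t\ge\delta$. By \eqref{eq:G}, $G(y,B(x,t))\lesssim t^2$. Also, for a large constant $M\ge\Lambda+1$, the Green's function killed outside $B(x,Mt)$ is at least $ct^{2-d}$ on $B(x,t)^2$. Integrating it against an equilibrium measure shows that, for $y\in B(x,t)$ and $A\subset B(x,t)$,
\begin{equation}\label{eq:hit}
\PP_y\big(\text{the walk visits $A$ before leaving }B(x,Mt)\big)\gtrsim t^{2-d}\capa(A).
\end{equation}

We give $\delta\Z^d$ the conductances $\delta^{d-2}$; its clusters have the law of $\delta\cdot\mathfrak C$. With $g(x)=c_d|x|^{2-d}$ the fundamental solution of $-\Delta$, this lattice satisfies \cite[Theorem 4.3.1]{LL}
\begin{equation}\label{eq:asym}
G(x,y)=g(x-y)\big(1+O(\delta^2|x-y|^{-2})\big).
\end{equation}

\subsection{Loop soups and Gaussian free fields}
Let $\cL$ be the soup on the metric graph of a regular network. The following facts hold for $\cL$. With $G_K$ in place of $G$, they also hold for the soup of loops avoiding $K$.

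\textbf{Lupu's isomorphism} \cite{Lu}. There is a continuous centred Gaussian field $\phi$ with covariance $G$ such that $\phi^2/2$ is the occupation field of $\cL$. The clusters are the components of $\{\phi\ne0\}$, and given $\cL$ their signs are independent and uniform. Two vertices are connected with probability $\frac2\pi\arcsin$ of their correlation.

Define the \textit{mass} of a cluster $\cC$ in a set $A$ by $m_\cC(A)=\delta^d\sum_{v\in\cC\cap A}|\phi_v|$, where $v$ runs over vertices. Given $\cL$, the Gaussian variable $\delta^d\sum_{v\in A}\phi_v$ is a sum of these masses with random signs. Hence, using Jensen's inequality for the second formula,
\begin{equation}\label{eq:two}
\EE\sum_\cC m_\cC(A)m_\cC(A')=G(A,A'),\qquad
\EE\Big(\sum_\cC m_\cC(A)^2\Big)^6\lesssim G(A,A)^6 .
\end{equation}

\textbf{Markov property} (see \cite[Section 3]{Lu}). Condition on the loops in the clusters of finitely many given vertices, and let $K$ be the closure of these clusters. The other loops form a soup of loops avoiding $K$. In a sum over clusters containing a vertex, we may condition on the cluster being summed, by indexing it by its first vertex.

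\textbf{Dynkin's isomorphism} \cite[Theorem 8.1.3]{MR}. Given vertices $x,y$, let $\gamma$ be an independent Brownian motion on the metric graph, started at $x$, conditioned to hit $y$, and stopped at its last visit there. Let $\psi=(\phi^2+2l_\gamma)^{1/2}$, where $l_\gamma$ is its local time. After averaging over the signs, the isomorphism says that for $F\ge0$,
\begin{equation}\label{eq:dynkin}
\EE\big[|\phi_x\phi_y|\one_{x\leftrightarrow y}F(|\phi|)\big]=G(x,y)\,\EE F(\psi).
\end{equation}
Note that $\psi\ge|\phi|$, and that the cluster of $x$ for $\psi$ contains every cluster of $\phi$ in which $\gamma$ visits a vertex.

\textbf{Mecke formula} \cite[Theorem 4.4]{LP}. For $f\ge0$, summing over distinct loops,
\[
\EE\sum_{\ell_1,\dots,\ell_n\in\cL}f(\ell_1,\dots,\ell_n;\cL)=2^{-n}\int\EE f(\gamma_1,\dots,\gamma_n;\cL+\gamma_1+\dots+\gamma_n)\,\mu^{\otimes n}(\mathrm d\gamma).
\]

\subsection{Interpolating networks}\label{sec:interp}
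Let $\bG_{\rm I}=\delta\Z^d$, and let $\bG_{\rm II}$ be one of the following networks.
\begin{itemize}
\item[(D)] The lattice $\delta'\Z^d$, where $\delta/2\le\delta'\le2\delta$.
\item[(I)] The image of $\delta\Z^d$ under $I(x)=x/|x|^2$. The image of an edge $\{x,y\}$ has conductance $\delta^{d-2}H(x)H(y)$, where $H=G(0,\cdot)/c_d$ and $G$ belongs to $\delta\Z^d$.
\end{itemize}
In case (I), the field on $\bG_{\rm II}$ is by definition the image of $\phi/H$. Here $H$ is linear on edges, and edges are reparametrised by $\int H^{-2}$. This field is a Brownian bridge on each edge given its values at the vertices. Its covariance is $G_{\rm II}(Ix,Iy)=G(x,y)/(H(x)H(y))$. Since $H$ is harmonic off the origin, $LG_{\rm II}(\cdot,z)=\one_z$ at all vertices in $\R^d$. Its clusters are the images under $I$ of those of $\delta\Z^d$.

Fix a compact set $W$ and a compact neighbourhood $W^+$ of it, avoiding the origin in case (I). Let $r=\delta^\beta$, with $\beta\in(0,\frac12)$ chosen below and $\delta$ small. Tile $\R^d$ by half-open cubes of side $r/100$, and let $\mathcal Q$ be the set of those within distance $r$ of $W$. We identify a subset $\Omega\subset\mathcal Q$ with its union.

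The network $\bG_\Omega$ keeps the vertices of $\bG_{\rm II}$ in $\Omega$, the vertices of $\bG_{\rm I}$ outside $\Omega$, and the edges between kept vertices. In addition, two kept vertices that are within $C_0\delta$ of each other and of $\partial\Omega$ are joined by a segment of conductance $\delta^{d-2}$.

For large $C_0$ these networks are regular, uniformly in $\Omega$. Indeed, every point is within $O(\delta)$ of a kept vertex. Two kept vertices at distance $O(\delta)$ are either joined by a new edge, or lie away from $\partial\Omega$ and are joined by a short lattice path. Adding a cube to $\Omega$ changes $\bG_\Omega$ only within $O(\delta)$ of that cube.

\begin{lemma}\label{lem:green}
If $\beta$ is small enough, then on $\bG_{\rm II}$ and on every $\bG_\Omega$,
\[
|G(x,y)-g(x-y)|\lesssim r^{2d}\qquad\text{for all vertices }x,y\in W^+\text{ with }|x-y|\ge r/10 .
\]
\end{lemma}

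\begin{proof}
For $\bG_{\rm II}$ this follows from \eqref{eq:asym} and the identity $|Ix-Iy|=|x-y|/(|x||y|)$. Consider $\bG_\Omega$, and let $\delta^{1/4}\le\tau\le r/100$. Rescale a fixed smooth radial probability density to obtain one, $\rho$, supported in $B(y,\tau)$. The function $u=g*\rho$ equals $g(\cdot-y)$ outside that ball, and $\|u\|_{C^2}\lesssim\tau^{-C}$.

By Taylor's formula, $Lu=O(\delta^{d-1}\tau^{-C})$ at the $O(\delta^{1-d}/r)$ vertices near $\partial\Omega$. At the other vertices the first order terms cancel, so $Lu=O(\delta^d\tau^{-C})$. Outside a fixed ball $B_0\supset B(W^+,1)$ we have $Lu(z)=O(\delta^{d+2}|z|^{-d-2})$. Thus $\sum|Lu|\lesssim\tau^{-C}$. Moreover $u=GLu$, since the difference is harmonic and vanishes at infinity.

Let $v(z)$ be the average of $G(x',z)$ over the vertices $x'\in B(x,\tau)$. By \eqref{eq:G} and \eqref{eq:holder}, $v\lesssim\tau^{-C}$ and $|v(z)-v(z')|\lesssim\tau^{-C}(|z-z'|+\delta)^\alpha$. Average $v$ with smooth weights over balls of radius $\delta^{1/4}$, and multiply by a fixed cutoff equal to $1$ on $B_0$. We obtain a compactly supported function $\bar v$ on $\R^d$ with
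\[
\|\bar v\|_{C^2}\lesssim\delta^{-1/2}\tau^{-C},\qquad\sum|v-\bar v|\,|Lu|\lesssim\delta^{\alpha/4}\tau^{-C}.
\]
Now $\sum\bar v\,Lu=\cE(\bar v,u)$ is a Riemann sum for $\int\nabla\bar v\cdot\nabla u=\int\bar v\rho$. In case (I) this uses \eqref{eq:asym} and the change of variables
\[
\int_{I(\Omega)}|z|^{4-2d}\,\nabla(\bar v\circ I)\cdot\nabla(u\circ I)\,\mathrm dz=\int_\Omega\nabla\bar v\cdot\nabla u .
\]
The $O(\delta)$-neighbourhood of $\partial\Omega$ has volume $O(\delta/r)$, so the error in the Riemann sum is $O(\delta^{1/2}\tau^{-C})$. Consequently
\[
\sum v\,Lu=\int\bar v\rho+O(\delta^{\alpha/4}\tau^{-C}).
\]
The left side is an average of $u$ over $B(x,\tau)$, so it equals $g(x-y)+O(\tau r^{-C})$. By \eqref{eq:holder}, the integral equals $G(x,y)+O(\tau^\alpha r^{-C})$. Choose $\tau$ to be a small power of $\delta$, and then $\beta$ much smaller.
\end{proof}

\begin{lemma}\label{lem:tv}
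Let $\bG$ be some $\bG_\Omega$, and let $\bG'$ be another one or $\bG_{\rm II}$. Suppose that they coincide in $B(S,r/4)\subset W^+$, where $S$ is a set of vertices. Then the two laws of $\phi|_S$ are at total variation distance $O(r^{2d-2})$.
\end{lemma}

\begin{proof}
The function $R=G'-G$ is harmonic in each variable on $B(S,r/5)$. By Lemma \ref{lem:green} and the maximum principle, $|R|\lesssim r^{2d}$ on $B(S,r/10)^2$. Let $\Sigma=G|_{S\times S}$. The total variation distance is at most $\frac32\|\Sigma^{-1/2}R\,\Sigma^{-1/2}\|$, in Hilbert--Schmidt norm \cite[Theorem 1.1]{DMR}.

Put $\chi=(1-20\dist(\cdot,S)/r)_+$ and $a(x)=\frac12\sum_yc_{xy}(\chi(x)-\chi(y))^2$, so that $\sum a\lesssim r^{-2}$. Recall that $|\Sigma^{-1/2}h|^2$ is the infimum of the energies of finitely supported extensions of $h|_S$. If $h$ is harmonic on $B(S,r/5)$, summation by parts gives
\[
|\Sigma^{-1/2}h|^2\le\cE(\chi h)=\sum_{\{x,y\}}c_{xy}h(x)h(y)\big(\chi(x)-\chi(y)\big)^2\le\sum_xa(x)h(x)^2 .
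\]
Applying this in each variable of $R$ in turn yields
\[
\|\Sigma^{-1/2}R\,\Sigma^{-1/2}\|^2\le\sum_{x,y}a(x)a(y)R(x,y)^2\lesssim r^{4d-4}.\qedhere
\]
\end{proof}

\section{Connecting probabilities on regular networks}\label{sec:arms}

Throughout this section the network is regular at mesh $\delta$.

\subsection{Thickness of loop clusters}
The assumption $d<6$ enters through the next lemma.

\begin{lemma}\label{lem:seed}
There is $c_1>0$ such that for every vertex $x$ and every $t\ge\delta$, with probability at least $c_1$ the loops contained in $B(x,Mt)$ form a cluster $\cC$ with
\[
m_\cC(B(x,t))\ge c_1t^{\frac d2+1}\quad\text{and}\quad\capa(\cC\cap B(x,t))\ge c_1t^{d-2}.
\]
The mass is computed from these loops alone. We call such a cluster a \emph{seed}.
\end{lemma}

\begin{proof}
By dilation take $t=1$, and work with the soup in $B(x,M)$. Let $B=B(x,1)$, let $\nu_\cC$ be the restriction of $m_\cC$ to $B$, and set
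\[
a_\cC=\nu_\cC(B),\qquad S=\sum_\cC a_\cC^2,\qquad Z=\max_\cC\,\sup G\nu_\cC .
\]
By \eqref{eq:two}, $\EE S\gtrsim1$ and $\|S\|_6\lesssim1$. For $\delta\le\varrho\le2$, cover $B$ by $O(\varrho^{-d})$ balls of radius $\varrho$ and apply \eqref{eq:two} to each. This gives $\|\max_{\cC,y}\nu_\cC(B(y,\varrho))\|_{12}\lesssim\varrho^{d/2+1-d/12}$. Summing over dyadic $\varrho$ and using $d\le5$,
\[
\|Z\|_{12}\lesssim\sum_\varrho\varrho^{2-d}\varrho^{d/2+1-d/12}=\sum_\varrho\varrho^{3-7d/12}\lesssim1 .
\]
By the definition of capacity, $\capa(\cC\cap B)\ge a_\cC/Z$ for every cluster.

Let $G^\circ$ be the Green's function killed outside $B(x,M)$, and let $\gamma$ be the path in \eqref{eq:dynkin} between vertices $y,y'\in B$. Stop it at its first visit to a vertex of $\cC\cap B$. By \eqref{eq:hit} and the bound $G^\circ\gtrsim1$ on $B^2$,
\[
G^\circ(y,y')\,\PP(\gamma\text{ visits a vertex of }\cC\mid\cL)\gtrsim a_\cC/Z .
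\]
Take for $F$ in \eqref{eq:dynkin} the mass in $B$ of the cluster of $y$, and sum over $y,y'$. We obtain
\[
\EE\sum_\cC a_\cC^3\gtrsim\EE\sum_\cC a_\cC\cdot\frac{a_\cC}Z=\EE\frac SZ\ge\frac{(\EE S)^2}{\EE[SZ]}\gtrsim1 .
\]
Since $\sum a_\cC^3\le\varepsilon S+S^{3/2}\one_{\max a_\cC>\varepsilon}$, it follows that $\PP(\max a_\cC>\varepsilon)\ge c$ for a small constant $\varepsilon$. Finally, $Z$ is bounded by a constant outside an event of probability $c/2$.
\end{proof}

Given $\eta,\kappa>0$, let $\mathsf T_r$ be the event that every cluster $\cC$ of diameter at least $10\sqrt r$ satisfies, at each point $z\in\cC\cap B(1/r)$,
\begin{gather}
m_\cC(B(z,r))\ge r^{\frac d2+1+\eta},\qquad\capa(\cC\cap B(z,r))\ge r^{d-2+\eta},\label{eq:thick}\\
\max_{y\in B(z,3r)}\PP_y\big(\text{the walk leaves }B(z,\sqrt r)\text{ before visiting }\cC\big)\le r^\kappa.\label{eq:escape}
\end{gather}

\begin{lemma}\label{lem:thick}
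For each $p\ge1$ there is $\kappa\in(0,1)$ such that, for every fixed $\eta\in(0,\frac1{100}]$, we have $\PP(\mathsf T_r^c)\lesssim r^p$ whenever $\delta^{9/10}\le r\le1$.
\end{lemma}

\begin{proof}
We may assume that $r$ is small. Put $p'=2p+6d$ and $p''=p+2p'+d$. Call a cluster \textit{good at a vertex $u$} if \eqref{eq:thick} holds with the ball $B(u,r/2)$, and \eqref{eq:escape} holds with the balls $B(u,4r)$ and $B(u,\sqrt r/2)$. Both properties then hold at every $z\in B(u,r/4)$.

\textbf{Step (i).} Let $|u-v|\ge3\sqrt r$, and insert a path from $u$ to $v$ as in \eqref{eq:dynkin}. We claim that the cluster of $u$ for $\psi$ is good at $u$, except with probability $O(r^{p''})$. Until it leaves $B(u,\sqrt r)$, the path has bounded density with respect to the unconditioned motion, by \eqref{eq:G}. We may thus argue with the latter.

A \textit{trial} of radius $\varrho$ and size $t$ starts at the vertex $x$ where the walk first leaves $B(u,\varrho)$. It succeeds if the loops in $B(x,Mt)$ form a seed which the walk visits before leaving $B(x,Mt)$. Suppose that consecutive radii differ by at least $10M$ times the larger of the two sizes. The trials then use disjoint time intervals and loops in disjoint shells. By Lemma \ref{lem:seed} and \eqref{eq:hit}, each succeeds with probability at least a constant $q>0$, given the earlier ones.

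Below radius $r/4$ we can place $cr^{-\eta/d}$ trials of size $r^{1+\eta/d}\ge\delta$. A single success gives the two bounds \eqref{eq:thick}, and the probability of no success is $O(r^{p''})$.

Next let $\varrho_j=(10M)^jr$ for $1\le j\le J$, where $J\asymp\log(1/r)$ is maximal with $\varrho_{J+1}\le\sqrt r/2$. Place $n$ trials of size $\varrho_j/(20Mn)$ with radii in each interval $[\varrho_j,2\varrho_j]$. The probability that at least half of these groups have no success is at most $2^J(1-q)^{nJ/2}$. This is $O(r^{p''})$ for a suitable $n=n(p)$. If group $j$ has a success, then by \eqref{eq:hit} a new walk started in $B(u,3\varrho_j)$ visits the seed before leaving $B(u,3M\varrho_j)$ with probability at least $c(n)$. The escape probability is thus at most $(1-c(n))^{J/2}\le r^\kappa$, with $\kappa$ independent of $\eta$. This proves the claim.

\textbf{Step (ii).} Let $\mathsf M_r$ be the event that $m_\cC(B(z,r/4))\ge r^{p'}$ for all clusters $\cC$ of diameter at least $10\sqrt r$ and all $z\in\cC\cap B(2/r)$. On $\mathsf M_r\setminus\mathsf T_r$, take $\cC$ and $z$ violating $\mathsf T_r$, and $z'\in\cC$ with $|z-z'|=4\sqrt r$. This cluster has mass at least $r^{p'}$ in both $B(z,r/4)$ and $B(z',r/4)$, and it is good at no vertex of the first ball. Summing over $u\in B(2/r)$ and $3\sqrt r\le|u-v|\le5\sqrt r$, we get from \eqref{eq:dynkin} and Step (i)
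\[
\begin{split}
\PP(\mathsf M_r\setminus\mathsf T_r)&\le r^{-2p'}\sum_{u,v}\delta^{2d}\,\EE\big[|\phi_u\phi_v|;\ u\leftrightarrow v,\text{ their cluster is not good at }u\big]\\
&\lesssim r^{-2p'-d+p''}=r^p .
\end{split}
\]
Since $\mathsf T_{r/4}\subset\mathsf M_r$, we can sum this bound over $r,r/4,r/16,\dots$ down to a scale $r_0\in[\delta^{9/10},4\delta^{9/10})$. At that scale, $\mathsf M_{r_0}$ holds as soon as $|\phi_v|\ge\delta^{p+2d}$ at all $O(\delta^{-2d})$ vertices of $B(1/\delta)$. This fails with probability $O(\delta^p)$.
\end{proof}

On $\mathsf T_r$ with $r<1/R$, the number of clusters of diameter at least $10\sqrt r$ that meet $B(R)$ is at most $r^{-2d}\sum_\cC m_\cC(B(R+1))^2$. Hence, for all $R,s>0$,
\begin{equation}\label{eq:tight}
\#\{\cC:\ \cC\cap B(R)\ne\emptyset,\ \operatorname{diam}\cC\ge s\}\quad\text{is tight as }\delta\to0 .
\end{equation}

\subsection{Multi-arm probabilities}
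Take $\kappa$ from Lemma \ref{lem:thick} with $p=2d$, and put $\eta=\kappa/100$ and $\theta=\eta/(3d)$. A cluster is \textit{$r$-large} if its diameter is at least $r^\theta$. Fix $R$, and let $V_k(r)$ be the volume of the set of $z\in B(R)$ such that $B(z,r)$ meets at least $k$ different $r$-large clusters.

\begin{lemma}\label{lem:arms}
For $\delta^{9/10}\le r\le1$, the ball $B(r)$ meets an $r$-large cluster with probability $O(r^{1/4})$. Moreover,
\[
\EE V_2(r)\lesssim r^{\frac d2+\frac9{10}},\qquad\EE V_3(r)\lesssim r^{d+\frac\kappa2}.
\]
\end{lemma}

\begin{proof}
Let $r$ be small, $B=B(R+2)$ and $\bar m_\cC=m_\cC(B)$. Apply Lemma \ref{lem:thick} at scale $r$, and also at scale $r^{\eta/d}$ with $p=2d^2/\eta$. Outside an event of probability $O(r^{2d})$, which we may discard, every $r$-large cluster meeting $B(R+1)$ satisfies $\bar m_\cC\ge r^\eta$, and satisfies \eqref{eq:thick} and \eqref{eq:escape} at each of its points in $B(R+1)$. If such a cluster meets $B(z,r)$ with $z\in B(R)$, then
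\begin{equation}\label{eq:count}
1\le r^{-(\frac d2+1+2\eta)}\,m_\cC(B(z,2r))\,\bar m_\cC .
\end{equation}
By \eqref{eq:two}, the sum of the right side over all clusters has mean $O(r^{d/2-1-2\eta})$. This proves the first assertion. By dilation, it also shows that all clusters are bounded.

Now let $k\in\{2,3\}$. Count the first cluster $\cC$ using $1\le r^{-2\eta}\bar m_\cC^2$, and the other $k-1$ using \eqref{eq:count}. Apply the Markov property and \eqref{eq:two} to the last cluster, and then, if $k=3$, to the second. Since $G_K$ decreases with $K$, each of them contributes at most $h(z)=G_{\overline\cC}(B(z,2r),B)$. Therefore
\begin{equation}\label{eq:Vk}
\EE V_k(r)\lesssim r^{2d}+r^{-2\eta-(k-1)(\frac d2+1+2\eta)}\,\EE\sum_\cC\bar m_\cC^2\int_{B(R)\cap B(\cC,r)}h(z)^{k-1}\,\mathrm dz,
\end{equation}
where the sum is over clusters satisfying \eqref{eq:thick} and \eqref{eq:escape} in $B(R+1)$.

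Fix such a cluster. Let $U=B(\cC\cap B(R+1),3r)$ and $w=\sup_yG_{\overline\cC}(y,U)$, with $y$ ranging over vertices. The supremum is attained in $U$. By \eqref{eq:hit} and \eqref{eq:thick}, a walk started in $U$ visits $\cC$ before leaving a ball of radius $3Mr$ with probability at least $cr^\eta$. Thus $w\le Cr^2+(1-cr^\eta)w$, and so
\[
\int_{B(R)\cap B(\cC,r)}h(z)\,\mathrm dz\lesssim r^dG_{\overline\cC}(U,B)\lesssim r^dw\lesssim r^{d+2-\eta}.
\]
On the same domain of integration, \eqref{eq:escape} gives $h(z)\lesssim r^d(r+r^\kappa)\lesssim r^{d+\kappa}$. Since $\EE\sum\bar m_\cC^2\lesssim1$, the right side of \eqref{eq:Vk} is $O(r^{d/2+1-5\eta})$ for $k=2$ and $O(r^{d+\kappa-7\eta})$ for $k=3$.
\end{proof}

After dilation, the first assertion gives, for all $0<R<R'$,
\begin{equation}\label{eq:onearm}
\limsup_{\delta\to0}\PP\big(\text{some cluster meets }B(R)\text{ and leaves }B(R')\big)\lesssim(R/R')^{1/4}.
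\end{equation}

\section{Comparison of cluster laws}\label{sec:compare}

Let $\mathcal K$ be the space of compact subsets of $\R^d$ with positive diameter, under the Hausdorff metric. It is locally compact and separable. The closures of the bounded clusters form a point process on $\mathcal K$, and we use the vague topology for such processes. A \textit{cell} is a set
\[
\mathcal U=\{K\in\mathcal K:\ K\subset O_0,\ K\cap O_i\ne\emptyset\text{ for }1\le i\le m\},
\]
where $m\ge2$, the $O_i$ are bounded and open, and $\dist(O_1,O_2)>0$. A \textit{test event} $E$ requires each of finitely many cells to contain at least a prescribed number of points. Replacing every $O_i$ by $B(O_i,t)$ gives a larger event $E^t$, which is a test event for small $t$. We set $E^0=E$.

\begin{lemma}\label{lem:test}
Test events determine the law of a point process on $\mathcal K$. Moreover, let laws $P_n$ and $P_n'$ converge to $P$ and $P'$. If $\limsup_n(P_n(E)-P'_n(E^t))\le0$ for all test events $E$ and all small $t>0$, then $P(E)\le P'(E)$ for all test events $E$.
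\end{lemma}

\begin{proof}
Cells are relatively compact, are stable under intersection, and form a base of $\mathcal K$. Test events therefore form a generating $\pi$-system. They are open, and the closure of $E^{t/2}$ lies in $E^t$. The portmanteau theorem gives $P(E)\le P'(E^t)$. Apply this to the event obtained by shrinking each $O_i$ to $\{x:\dist(x,O_i^c)>\varepsilon\}$, with $t<\varepsilon$. These events increase to $E$ as $\varepsilon\downarrow0$.
\end{proof}

We return to the setting of Section \ref{sec:interp}. Write $\PP_{\rm I}$, $\PP_{\rm II}$ and $\PP_\Omega$ for the laws on the corresponding networks.

\begin{proposition}\label{prop:compare}
Fix a test event $E$ whose open sets have closures in the interior of $W$. There are $a,t_0>0$ such that, for all small $\delta$ and all $t\in[0,t_0]$,
\[
\PP_{\rm I}(E^t)\le\PP_{\rm II}(E^{t+\delta^a})+\delta^a .
\]
\end{proposition}

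We first treat one cube. Put $s=2r^\theta$. A cube $Q\in\mathcal Q$ with centre $x$ is \textit{safe} for a test event if each open set in its definition either contains or is disjoint from the closure of $B(x,s)$. Let $\mathsf G_Q$ be the event that three $r$-large clusters meet $B(x,3r/4)$.

\begin{lemma}\label{lem:replace}
Let $E$ be a test event with $\dist(O_1,O_2)>2s$ in each of its cells. If $Q$ is safe for $E$ and $\Omega'=\Omega\cup\{Q\}$, then
\[
|\PP_\Omega(E)-\PP_{\Omega'}(E)|\le Cr^{2d-2}+2\PP_\Omega(\mathsf G_Q)+2\PP_{\Omega'}(\mathsf G_Q).
\]
\end{lemma}

\begin{proof}
Let $X$ be the union of the edges with an endpoint outside $B(x,r/2)$. It is common to the two networks, and all other edges lie in $B(x,3r/4)$. Let $S$ consist of the endpoints of the edges with exactly one endpoint in $B(x,r/2)$. The conditional law of $\phi|_X$ given $\phi|_S$ is the same on both networks. By Lemma \ref{lem:tv}, the two laws of $\phi|_X$ are at total variation distance $O(r^{2d-2})$.

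A \textit{piece} is a component of $\{\phi\ne0\}\cap X$. It is \textit{marked} if it meets $B(x,3r/4)$ and leaves $B(x,s)$. Let $\pi$ be the partition of the marked pieces according to their clusters. Each cluster is of one of three kinds:
\begin{itemize}
\item a single piece that avoids $B(x,3r/4)$;
\item a subset of $B(x,s)$, whose closure belongs to no cell of $E$;
\item the union of the pieces in a block of $\pi$ and a subset of $B(x,s)$.
\end{itemize}
In the third case the subset of $B(x,s)$ does not affect membership in a cell, because $Q$ is safe and the marked pieces already meet that ball. Hence $\one_E=F(\pi)$, where the function $F$, with values in $\{0,1\}$, is determined by the restriction of $|\phi|$ to $X$. The rule defining $F$ is the same on both networks.

Let $\pi_\sigma$ group the marked pieces by sign, and let $\pi_0$ group them all together. The variable $Y=2F(\pi_\sigma)-F(\pi_0)$ is a function of $\phi|_X$ with values in $[-1,2]$. Its two expectations therefore differ by $O(r^{2d-2})$.

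Now condition on $|\phi|$ on the whole network. If $\pi$ has at most one block, then $Y=F(\pi)$. If it has two, then $\pi_\sigma$ equals $\pi$ or $\pi_0$ with probability $\frac12$ each, so $Y$ has conditional mean $F(\pi)$. Otherwise $\mathsf G_Q$ occurs, and $|Y-F(\pi)|\le2$. Thus $|\EE Y-\PP(E)|\le2\PP(\mathsf G_Q)$ on each network.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Suppose that $E$ involves $k$ open sets, and put $t_j=t+4js$ for $1\le j\le k+1$. For a point $x$ and an open set $O$, at most one $t_j$ is within $s$ of $\dist(x,O)$. So every cube is safe for some $E^{t_j}$. Starting from $\Omega=\emptyset$, add the cubes of $\mathcal Q$ in $k+1$ rounds. Round $j$ adds the remaining cubes that are safe for $E^{t_j}$, in a uniformly random order.

On $\mathsf G_Q$, every point of $Q$ is counted in $V_3(r)$, if $B(R)\supset W^+$. Lemma \ref{lem:arms} thus gives, uniformly in $\Omega$,
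\[
\sum_{Q\in\mathcal Q}\PP_\Omega(\mathsf G_Q)\lesssim r^{\kappa/2}.
\]
Consider step $i$ of a round with $n\lesssim r^{-d}$ cubes. Given the set $\Omega$ before this step, the added cube is uniform among $n-i+1$ cubes. Given the set $\Omega'$ after it, that cube is uniform among $i$ cubes. Sum Lemma \ref{lem:replace} over the round and average over the order. The probability of $E^{t_j}$ changes during the round by at most
\[
Cnr^{2d-2}+Cr^{\kappa/2}\sum_{i\le n}\frac1i\lesssim r^{d-2}+r^{\kappa/2}\log(1/r).
\]
Between rounds we use $E^{t_j}\subset E^{t_{j+1}}$.

At the end, $\bG_{\mathcal Q}$ coincides with $\bG_{\rm II}$ in $B(W,r/2)$. For small $t_0$ and $\delta$, the event $E^{t_{k+1}}$ concerns only clusters with closure in $W$, so it is determined by the field on the edges meeting $W$. Lemma \ref{lem:tv}, applied to their endpoints, lets us pass to $\bG_{\rm II}$ at a cost of $O(r^{2d-2})$. Since $r$ and $s$ are of the order of positive powers of $\delta$, the proposition follows.
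\end{proof}

\section{Scaling limit}\label{sec:limit}

From now on $\cL_\delta$ is the soup on the metric graph of $\delta\Z^d$, and $\Xi_\delta$ is the point process of the closures of its clusters.

\subsection{Convergence of clusters}

\begin{proposition}\label{prop:Xi}
As $\delta\downarrow0$, $\Xi_\delta$ converges in law to a point process $\Xi$ on $\mathcal K$. Its law is invariant under translations and dilations.
\end{proposition}

\begin{proof}
Tightness is \eqref{eq:tight}. Join two small meshes $\delta,\delta'$ by successive halvings or doublings and one final step of ratio at most $2$. Apply case (D) of Proposition \ref{prop:compare} at each step. The errors form a geometric series, so with $\varepsilon=C(\delta\vee\delta')^a$,
\[
\PP(\Xi_\delta\in E)\le\PP(\Xi_{\delta'}\in E^\varepsilon)+\varepsilon .
\]
By Lemma \ref{lem:test}, any two subsequential limits coincide. The invariances hold because $\lambda\cdot\Xi_\delta$ has the law of $\Xi_{\lambda\delta}$, and translations by $\delta\Z^d$ preserve the law of $\Xi_\delta$.
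\end{proof}

\subsection{Construction of the gluing relation}
The \textit{skeleton} of a loop visiting at least two vertices is its sequence of steps between distinct vertices. We root it uniformly and give each step the duration $\delta^2/d$. Durations and convergence of discrete loops will refer to skeletons. The skeletons form the random walk loop soup \cite[Section 2]{Lu}: the loop measure $\mu_\delta$ gives mass $(2n)^{-1}(2d)^{-2n}$ to each rooted skeleton with $2n$ steps.

For loops of durations $T,T'$ we use the distance $|\log(T/T')|+\sup_{u\le1}|\ell(uT)-\ell'(uT')|$. Let $\mathcal A_R$ be the set of loops contained in $B(R)$ with duration in $[1/R,R]$. By the local central limit theorem and Donsker's theorem for bridges, $\mu_\delta$ converges weakly on each $\mathcal A_R$ to the Brownian loop measure $\mu$. Hence $\cL_\delta$ converges in law to $\cL^{\rm B}$ on these sets. We shall also use that the first $\lfloor3n/2\rfloor$ steps of a bridge of length $2n$ have bounded density with respect to simple random walk.

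\begin{lemma}\label{lem:miss}
Fix $R>1$ and $s>0$. Let $\gamma$ be independent of $\cL_\delta$, with law proportional to $\mu_\delta$ on $\mathcal A_R$. Then
\[
\lim_{r\to0}\limsup_{\delta\to0}\PP\big(\exists\,\cC:\ \operatorname{diam}\cC\ge s,\ \dist(\gamma,\cC)<r,\ \gamma\cap\cC=\emptyset\big)=0 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:thick} and \eqref{eq:tight}, it suffices to treat one given cluster satisfying \eqref{eq:escape} in $B(R+1)$. Let the skeleton have $2n\asymp\delta^{-2}$ steps. As its root is uniform, we lose a factor $2$ by requiring it to come within $2r$ of a point $z\in\cC$ during its first $n$ steps. We may then replace it by a simple random walk. After the first such time, the walk must avoid $\cC$ for $\lfloor n/2\rfloor$ steps. Either it leaves $B(z,\sqrt r)$ without visiting $\cC$, or it stays in that ball throughout. The probabilities are at most $r^\kappa$ and $O(r)$.
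\end{proof}

\begin{lemma}\label{lem:dense}
Fix a ball $B(z,\varrho)$ and $s,\varepsilon>0$. There is $\tau>0$ such that, for small $\delta$, the following has probability at least $1-\varepsilon$. Every cluster of diameter at least $s$ that meets $B(z,\varrho)$ contains a loop of duration in $[\tau,2\tau]$ visiting $B(z,2\varrho)$.
\end{lemma}

\begin{proof}
We first show that, for a finite set $A$ of vertices and small $\delta$,
\begin{equation}\label{eq:loopcap}
\mu_\delta\big(\text{loops of duration in }[\tau,2\tau]\text{ visiting }A\big)\gtrsim\tau^{1-d/2}\capa(A).
\end{equation}
Let $\nu$ be the equilibrium measure of $A$. For a bridge $(X_j)$ with $2n$ steps, put $Y=\sum_{j\le n}\nu(X_j)$. Summed over the starting point, the first moment of $Y$ is $(n+1)\capa(A)$. The summed second moment is $O(n\delta^{d-2}\capa(A))$, by comparison with simple random walk and $G\nu\le1$. By Cauchy--Schwarz, the probabilities of visiting $A$ sum to at least $cn\delta^{2-d}\capa(A)$. Multiplying by the weight $\asymp n^{-1-d/2}$ of each root and summing over $n\asymp\tau\delta^{-2}$ gives \eqref{eq:loopcap}.

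Let $B=B(z,2\varrho)$, and choose a small $r$ with $\PP(\mathsf T_r^c)\le\varepsilon/2$. Remove from $\cL_\delta$ the loops of duration in $[\tau,2\tau]$ that visit $B$. On $\mathsf T_r$, a cluster violating the lemma is a cluster of the remaining loops. It has mass and capacity at least $r^d$ in $B$, and no removed loop meets it. Removing loops decreases $\sum m_\cC(B)^2$. By independence, \eqref{eq:two} and \eqref{eq:loopcap}, the expected number of such clusters is at most $r^{-2d}G(B,B)\exp(-cr^d\tau^{1-d/2})$. Take $\tau$ small.
\end{proof}

Give each cluster of $\cL_\delta$ an independent uniform label in $[0,1]$, and give each loop the label of its cluster. The labelled loops and labelled clusters are jointly tight. Pass to a subsequence and a coupling in which they converge almost surely to labelled versions of $\cL^{\rm B}$ and $\Xi$. The labels of $\Xi$ are conditionally independent and uniform, and hence distinct.

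By \eqref{eq:onearm} and Fatou's lemma, the clusters containing the approximations of a given Brownian loop remain bounded along a further subsequence. So each loop of $\cL^{\rm B}$ lies in a member of $\Xi$ with the same label. Conversely, apply Lemma \ref{lem:dense} to all rational balls and use Fatou's lemma again. It follows that
\begin{equation}\label{eq:closure}
\text{each member of $\Xi$ is the closure of the union of the loops with its label.}
\end{equation}

We now identify the law of the labelled loops. Given loops $\gamma_1,\dots,\gamma_n$, call $i$ and $j$ \textit{adjacent} if $\gamma_i$ meets $\gamma_j$ or some member of $\Xi$ meets both. Let $U_1,\dots,U_n$ be uniform variables that are equal within each component of this graph and independent across components.

\begin{lemma}\label{lem:moment}
For every $n$ and $f\ge0$, summing over distinct labelled loops of $\cL^{\rm B}$,
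\begin{equation}\label{eq:moment}
\EE\sum f\big((\ell_i,u_i)_{i\le n}\big)=2^{-n}\int\EE f\big((\gamma_i,U_i)_{i\le n}\big)\,\mu^{\otimes n}(\mathrm d\gamma).
\end{equation}
\end{lemma}

\begin{proof}
The discrete version of \eqref{eq:moment} is the Mecke formula. It suffices to pass to the limit for bounded continuous $f$ supported on loops in some $\mathcal A_R$. The left side converges, since the number of such loops is Poisson with bounded mean.

For the right side, take independent loops $\gamma_i^\delta$ as in Lemma \ref{lem:miss}, coupled so that $\gamma_i^\delta\to\gamma_i$ and $\Xi_\delta\to\Xi$ almost surely. We show that discrete and limiting adjacency agree with probability tending to one. If $i,j$ are not adjacent in the limit, this follows from compactness and \eqref{eq:onearm}. If a member of $\Xi$ meets both loops, it follows from Lemma \ref{lem:miss}. Finally, suppose that $\gamma_i$ meets $\gamma_j$. The density of $\cL_\delta+\gamma_i^\delta$ with respect to $\cL_\delta$ is proportional to the number of loops in $\mathcal A_R$, so it is bounded in $L^2$. Lemma \ref{lem:miss} therefore applies to this soup and to $\gamma_j^\delta$. It shows that $\gamma_j^\delta$ meets the cluster of $\gamma_i^\delta$, which is discrete adjacency.
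\end{proof}

The factorial moment measures \eqref{eq:moment} determine the law of the labelled loops, because their number in each $\mathcal A_R$ is Poisson \cite[Proposition 4.12]{LP}. This law is thus the same for all subsequences. The case $n=2$ shows that intersecting loops have equal labels. We define
\[
\cC\sim_{\rm g}\cC'\quad\Longleftrightarrow\quad\text{the loops of $\cC$ and $\cC'$ have the same label}\qquad(\cC,\cC'\in\mathfrak C^{\rm B}).
\]
By \eqref{eq:closure}, the closures of the members of $\mathfrak C^{\rm B}_{\sim_{\rm g}}$, counted with multiplicity, form $\Xi$.

\begin{proof}[Proof of the scaling limit part of Theorem \ref{thm}]
Suppose that almost surely no $K\in\Xi$ has $\ell^\infty$-diameter exactly $\epsilon$, and no $K\in\Xi$ lies in $\overline D$ and meets $\partial D$. Then $\{K\subset D:|K|_\infty>\epsilon\}$ is a relatively compact continuity set for $\Xi$, and the distinction between sets and their closures vanishes in the limit. Proposition \ref{prop:Xi} then gives the convergence for $\mathrm d^*_{\rm H}$.

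The first property holds for almost every $\epsilon$ since $\Xi$ is countable, and hence for every $\epsilon$ by dilation invariance. For the second, use the graph property to cover $\partial D$ by finitely many compact sets $P\subset\partial D$, each with a vector $e$ such that $P+te$ avoids $\overline D$ for $0<t<1$. For a compact $K$, consider the set of $z$ such that $K+z$ lies in $\overline D$ and meets $P$. It cannot contain both $z$ and $z+te$ with $0<t<1$. It thus meets every line of direction $e$ in a countable set, and has Lebesgue measure zero. Translation invariance and Fubini's theorem finish the proof.
\end{proof}

\section{Conformal invariance}\label{sec:conf}

\begin{proof}[Proof of the conformal invariance part of Theorem \ref{thm}]
Translations, dilations and $I$ generate all inversions in spheres, hence all reflections, hence all conformal maps. We first show that $I$ preserves the law of $\Xi$.

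By \eqref{eq:onearm}, almost surely no member of $\Xi$ contains the origin. We may therefore work in the open subspace of $\mathcal K$ formed by the sets avoiding the origin, on which $I$ is a homeomorphism. Lemma \ref{lem:test} holds there with the same proof, for cells whose open sets stay away from the origin. Case (I) of Proposition \ref{prop:compare} gives $\PP(\Xi\in E)\le\PP(I(\Xi)\in E)$ for all such test events. The involution $I$ permutes these events, so equality holds. Thus $I(\Xi)$ has the law of $\Xi$.

The Brownian loop measure, viewed on ranges, is also conformally invariant. For $I$ this is the classical computation of \cite{LW}, which we recall. Put $\mu_{x,y}=\int q_t(x,y)\PP^t_{x,y}\,\mathrm dt$. After the time change by $\int|\gamma_t|^{-4}\mathrm dt$, inversion maps Brownian motion to its Doob transform by $|x|^{2-d}$ \cite[Exercise VIII.3.17]{RY}. It therefore maps $\mu_{x,y}$ to $(|x||y|)^{2-d}\mu_{Ix,Iy}$, also in the limit $y=x$. Let $T$ be the duration of a loop and $T'=\int_0^T|\gamma_t|^{-4}\mathrm dt$. For a function $F\ge0$ of the range, rerooting gives
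\[
\mu(F\circ I)=\int|x|^{-4}\mu_{x,x}\Big(\frac{F\circ I}{T'}\Big)\mathrm dx=\int|x|^{-2d}\mu_{Ix,Ix}\Big(\frac FT\Big)\mathrm dx=\mu(F).
\]

The right side of \eqref{eq:moment}, viewed on labelled ranges, is built from $\mu$, $\Xi$ and intersections of sets. It is therefore conformally invariant. So is the law of the labelled ranges, and they determine $(\mathfrak C^{\rm B},\sim_{\rm g})$.
\end{proof}

\section{Extra randomness}\label{sec:extra}

We show that the loops do not determine whether two suitable balls are connected.

By Lemma \ref{lem:seed}, with probability at least $c_1$ some cluster has capacity at least $c_1$ in $B(1)$. By \eqref{eq:onearm}, fix $R$ such that all clusters meeting $B(2)$ have closure in $B(R-1)$, except with probability $c_1/2$. Fix a small $\varrho>0$, to be specified below, and cover $B(1)$ by finitely many closed balls of radius $\varrho$. Along a sequence $\delta\to0$, one of these balls, $A$, satisfies
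\[
\PP(\mathsf E)\gtrsim1,\qquad\text{where }\mathsf E=\{K\subset B(R-1),\ \capa(K)\ge c_1\}
\]
and $K$ is the closure of the union of the clusters containing a vertex of $A$. We work along this sequence.

Let $A'$ be a closed unit ball centred at distance $3R$ from the origin, and define $K'$ from $A'$ in the same way. Let $\mathsf F_\delta$ be the event that some cluster contains vertices of both $A$ and $A'$. Note that $\mathsf E\subset\mathsf F_\delta^c$.

Let $U$ be the set of vertices of $B(R)$ at distance at least $\varrho$ from $A$. Let $U_K$ consist of those within $3\delta$ of a vertex of $K$. Fix a closed walk on $\Z^d$ that visits exactly the vertices of norm at most $3$. For a vertex $v$, let $\mathcal S_v$ be the set of loops whose skeleton is this walk, scaled by $\delta$ and translated by $v$. Its loop measure is a positive constant. A loop of $\cL_\delta$ is \textit{pivotal} if $\mathsf F_\delta$ occurs but fails once the loop is removed. Define
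\[
\mathcal T=\delta^{\frac d2-1}\,\#(U_K\cap K')\,\one_{\mathsf F_\delta^c},\qquad
\mathcal P=\delta^{\frac d2-1}\,\#\Big\{\text{pivotal loops in }\bigcup_{v\in U}\mathcal S_v\Big\}.
\]

\begin{proposition}\label{prop:second}
For small $\delta$, we have $\PP(\mathcal T\ge c)\ge c$ and $\EE\mathcal P^2\lesssim1$.
\end{proposition}

Both bounds come from one estimate. Let $J$ be the set of vertices of $K$ within $\varrho/4$ of $U$. Let $J'$ be the set of vertices not in $J$ that are within $10\delta$ of $K'$ or outside $B(R+2)$. Let $h(v)$ be the probability that the walk from $v$ visits $J'$ before $J$. Let $\lambda$ give mass $\delta^{d-2}$ to each vertex within $10\delta$ of $J$, and put
\[
\Gamma=\delta^d\sum_{v\in B(R+3)}\big(\dist(v,J)+\dist(v,J')\big)^{-2}.
\]

\begin{lemma}\label{lem:cond}
We have $\lambda(h)\lesssim\Gamma$ and $\EE[\Gamma;\mathsf F_\delta^c]\lesssim1$.
\end{lemma}

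\begin{proof}
We may assume that $J\ne\emptyset$. The function $h$ vanishes on $J$ and is superharmonic elsewhere. From a vertex $v\notin J$ charged by $\lambda$, follow a shortest path towards $J$ until a neighbour $v'$ of $J$. This takes $O(1)$ steps, so $h(v)\lesssim h(v')$. Hence $\lambda(h)$ is at most a constant times the flux of $h$ into $J$, which equals $\cE(h)$. By the Dirichlet principle, $\cE(h)\le\cE(\chi)\lesssim\Gamma$, where $\chi=\dist(\cdot,J)/(\dist(\cdot,J)+\dist(\cdot,J'))$.

Let $t_0$ be a small constant and $\delta\le t\le t_0$. On $\mathsf F_\delta^c$, a vertex within $t$ of both $J$ and $J'$ is within $12t$ of two distinct clusters of diameter at least $\varrho/2$. Summing Lemma \ref{lem:arms} over dyadic $t$ gives
\[
\EE[\Gamma;\mathsf F_\delta^c]\lesssim1+\sum_{\delta\le t\le t_0}t^{-2}\big(t\vee\delta^{9/10}\big)^{\frac d2+\frac9{10}}\lesssim1,
\]
because $\frac9{10}(\frac d2+\frac9{10})>2$.
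\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:second}]
\textbf{Estimate for $\mathcal T$.} Condition on the loops of $K$, and assume $\mathsf E$. A walk from a vertex $y\in A'$ visits $K$ with probability at least $cR^{2-d}$. It visits $B(A,\varrho)$ with probability at most $C(\varrho/R)^{d-2}$. These two constants do not depend on $\varrho$, and we fix $\varrho$ so that the second probability is at most half of the first.

With probability $\gtrsim1$, the walk then comes within $3\delta$ of a vertex of $K$, and does so first at some $v\in U_K$. The edges at $v$ and at all earlier vertices avoid $K$. In particular $G_K(v,v)\gtrsim\delta^{2-d}$. Therefore
\begin{equation}\label{eq:first}
\delta^{d-2}\sum_{v\in U_K}G_K(y,v)\gtrsim1 .
\end{equation}

For a cluster $\cC\subset K'$, put $b_\cC=\delta^{d-2}\sum_{v\in\cC\cap U_K}|\phi_v|\one_{|\phi_v|\le\delta^{1-d/2}}$. Let $Y=\one_{\mathsf E}(\sum_{\cC\subset K'}b_\cC^2)^{1/2}$, so that $Y\le\mathcal T$. Since $G_K(v,v)\lesssim\delta^{2-d}$, Gaussian regression gives
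\[
\EE\big[\phi_y\phi_v\one_{|\phi_v|\le\delta^{1-d/2}}\mid K\big]\gtrsim G_K(y,v).
\]
Average over the signs and use \eqref{eq:first}. With $S=\sum_\cC m_\cC(A')^2$, we get
\begin{equation}\label{eq:SY}
\EE[S^{1/2}Y]\ge\EE\Big[\one_{\mathsf E}\sum_{\cC\subset K'}m_\cC(A')\,b_\cC\Big]\gtrsim1 .
\end{equation}

Next, compute the variance of $\lambda(\phi)$ in the complement of $K$ by averaging over the signs. Apply the Markov property to the clusters outside $K'$. This gives, on $\mathsf F_\delta^c$,
\[
\EE\Big[\sum_{\cC\subset K'}\lambda(|\phi|\one_\cC)^2\ \Big|\ K\Big]=\EE\big[(G_K-G_{K\cup K'})(\lambda,\lambda)\mid K\big].
\]
We have $G_K\lambda\lesssim1$, since each visit to the support of $\lambda$ is followed by a visit to $K$ within $O(1)$ steps with probability $\gtrsim1$. By the strong Markov property at $K'$, it follows that $(G_K-G_{K\cup K'})\lambda\lesssim h$. Lemma \ref{lem:cond} now yields $\EE Y^2\lesssim1$. Also $\EE S^2\lesssim1$ by \eqref{eq:two}. By H\"older's inequality, the left side of \eqref{eq:SY} is at most $C\varepsilon+C\,\PP(Y>\varepsilon)^{1/4}$ for every $\varepsilon>0$. This proves the first bound.

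\textbf{Estimate for $\mathcal P$.} Expand $\EE\mathcal P^2$ by the Mecke formula. Suppose that $\ell\in\mathcal S_v$ and $\ell'\in\mathcal S_{v'}$, with $v,v'\in U$, are both pivotal in $\cL_\delta+\ell+\ell'$. Then $\mathsf F_\delta$ fails for $\cL_\delta$. Up to exchanging the two loops, $\ell$ meets $K$ and $\ell'$ meets $K'$. Moreover, either they meet each other, or a cluster outside $K\cup K'$ meets both.

If $|v-v'|\le20\delta$, then $v$ is within $O(\delta)$ of $J$ and of $J'$. These pairs contribute $O(\EE[\Gamma;\mathsf F_\delta^c])$ to $\EE\mathcal P^2$, and so does the diagonal term.

In the remaining case, a cluster outside $K\cup K'$ contains vertices $x$ and $x'$ within $5\delta$ of $v$ and $v'$ respectively. Here $x$ is charged by $\lambda$, and $x'\in J'$ is within $10\delta$ of a vertex of $K'$. Condition on $K$ and $K'$. The probability that $x\leftrightarrow x'$ only increases if the other loops are required to avoid just the vertices of $K\cup K'$. Let $\bar G$ be the corresponding Green's function. Its diagonal values at $x$ and $x'$ are at least $c\delta^{2-d}$, so the arcsine formula bounds this probability by $C\delta^{d-2}\bar G(x,x')$.

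The sum of $\delta^{d-2}\bar G(x,x')$ over such $x'$ is $O(h(x))$. Indeed, the killed walk must reach $J'$ before $J$, and it then makes $O(1)$ visits to these vertices on average. So the remaining pairs contribute $O(\EE[\lambda(h);\mathsf F_\delta^c])$. Lemma \ref{lem:cond} completes the proof.
\end{proof}

\begin{proof}[Proof of the extra randomness part of Theorem \ref{thm}]
Let $\mathsf F$ be the event that some member of $\Xi$ meets both $A$ and $A'$. By \eqref{eq:closure}, it is determined by $(\cL^{\rm B},\sim_{\rm g})$. Almost surely, a member of $\Xi$ that meets a given closed ball also meets its interior. This holds for almost every radius by countability, and then for every ball by invariance. Together with \eqref{eq:onearm}, this shows that $(\cL_\delta,\one_{\mathsf F_\delta})$ converges in law to $(\cL^{\rm B},\one_{\mathsf F})$.

Suppose that $\sim_{\rm g}$ is a measurable function of $\cL^{\rm B}$, and let $\varepsilon>0$. There is then a continuous function $q$ with values in $[0,1]$, depending only on the loops in some $\mathcal A_{R'}$, such that $\EE|q(\cL^{\rm B})-\one_{\mathsf F^c}|<\varepsilon$. For small $\delta$, the variable $q=q(\cL_\delta)$ satisfies $\EE|q-\one_{\mathsf F_\delta^c}|<\varepsilon$ and is unaffected by the loops of $\bigcup_v\mathcal S_v$.

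On $\mathsf F_\delta^c$, a loop of $\mathcal S_v$ added at any $v\in U_K\cap K'$ becomes pivotal. The Mecke formula thus gives $\EE[q\mathcal T]\lesssim\EE[q\mathcal P]$. Since $\mathcal T$ vanishes on $\mathsf F_\delta$ and $\mathcal P$ vanishes off it, Proposition \ref{prop:second} yields
\[
c(c-\varepsilon)\le\EE[q\mathcal T]\lesssim\EE[q\mathcal P]\le\EE[q^2;\mathsf F_\delta]^{1/2}\,\EE[\mathcal P^2]^{1/2}\lesssim\varepsilon^{1/2}.
\]
The constants do not depend on $\varepsilon$, so this is impossible for small $\varepsilon$.
\end{proof}

\end{document}
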